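\documentclass[12pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\one}{\mathbf{1}}

\title[Stable blowup for wave maps in the uniform norm]{Global stability of the blowup profile for supercritical wave maps in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study corotational wave maps from $\R^{1+d}$ into $\mathbb S^d$, $d\geq3$, and the explicit self-similar blowup solution of Turok--Spergel and Bizo\'n--Biernat. Glogi\'c proved that its profile is stable, globally in space, under perturbations that are small in an intersection of Sobolev spaces, one of order larger than $d+2$. We reach the same conclusion for all $d\geq 3$ assuming only that the free wave generated by the perturbation has small amplitude. This is weaker than smallness in the critical Sobolev space, and it is the exact condition for uniform closeness: the supremum of the free wave is comparable to the shift of the blowup time plus the uniform distance, over all of spacetime, to the self-similar solution. We also characterize the smooth solutions, with data of any size, that blow up with this profile. For instance, it is enough that the rescaled gradient at the origin eventually stays close to its self-similar value.
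\end{abstract}

\maketitle

\section{Introduction}
\noindent A map from the Minkowski space $\R^{1+d}$ into the unit sphere $\mathbb S^d\subset\R^{d+1}$ is \emph{corotational} if it has the form $(\frac xr\sin u,\cos u)$, where $r=|x|$ and $u=u(t,r)$. In normal coordinates at the north pole it is represented by
\[
U(t,x)=u(t,r)\frac xr .
\]
We pass freely between such a vector field (upper case) and its profile (lower case), and we call $u$ smooth if $U$ is. The wave maps equation for corotational maps reads
\begin{equation}\label{Eq:WM}
\mc Pu=\frac{f(u)}{r^2},\qquad \mc P:=\partial_t^2-\partial_r^2-\frac{d-1}{r}\partial_r+\frac{d-1}{r^2},\qquad f(u):=\frac{d-1}2(2u-\sin 2u).
\end{equation}
The linear equation $\mc Ph=0$ says that the components of $H=h\,x/r$ solve the flat wave equation, and we refer to its solutions as \emph{free waves}.

Equation \eqref{Eq:WM} is invariant under dilations of $(t,r)$, and the Sobolev space of data that shares this invariance is $\dot H^{d/2}\times\dot H^{d/2-1}(\R^d)$. We assume throughout that $d\geq3$, which is the energy-supercritical range. There, singularities form in finite time. For $d=3$ this was proved by Shatah \cite{Sha88}, and Turok and Spergel \cite{TurSpe90} found an explicit example. Bizo\'n and Biernat \cite{BizBie15} extended the example to all $d\geq 3$:
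\begin{equation}\label{Def:uT}
u_T(t,r):=\pi-2\arctan\left(\frac{\sqrt{d-2}\,(T-t)}{r}\right),\qquad T\in\R .
\end{equation}
This function solves \eqref{Eq:WM} on the whole half-plane $\Pi:=\R\times(0,\infty)$. For $t<T$ it is smooth, and
\[
U_T(t,x)=\Phi\left(\frac{x}{T-t}\right),\qquad \Phi(x):=2\arctan\left(\frac{|x|}{\sqrt{d-2}}\right)\frac x{|x|}.
\]

\subsection{The main results}
On the basis of numerical experiments, $\Phi$ is conjectured to be the profile of generic corotational blowup \cite{BizChmTab00,BizBie15}. Glogi\'c \cite[Theorem 1.1]{Glo22} proved that it is stable, globally in space, under corotational Schwartz perturbations that are small in
\begin{equation}\label{Eq:Glogic}
\dot H^s\cap\dot H^k(\R^d)\times\dot H^{s-1}\cap\dot H^{k-1}(\R^d),\qquad \tfrac d2<s<\tfrac d2+\tfrac1{2d},\quad k>d+2,\quad k\in\mathbb N.
\end{equation}
Our first theorem replaces this assumption by a bound on the amplitude of a free wave in a compact set. We write $U[t]:=(U(t,\cdot),\partial_tU(t,\cdot))$.

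\begin{theorem}\label{Thm:Main}
Let $d\geq3$ and $\delta\in(0,1]$. There are $\omega=\omega(d)>0$ and $\eps_0,C>0$, depending on $d$ and $\delta$, with the following property. Let $\varphi_0,\varphi_1\in C^\infty(\R^d,\R^d)$ be corotational, let $H$ be the free wave with $H[0]=(\varphi_0,\varphi_1)$, and suppose that
\begin{equation}\label{Eq:Small}
\eps:=\sup_{|t|+|x|\leq1+\delta}|H(t,x)|\leq\eps_0 .
\end{equation}
Then there is $T$ with $|T-1|\leq C\eps$ such that \eqref{Eq:WM} has a unique solution $U\in C^\infty([0,T)\times\R^d)$ with $U[0]=U_1[0]+(\varphi_0,\varphi_1)$. It satisfies $|U-U_T|\leq C\eps$ for $|x|\leq T-t$, and for all $j\in\mathbb N$ and $R>0$
\begin{equation}\label{Eq:Conv}
\norm{U(t,(T-t)\,\cdot)-\Phi}_{C^j(\B_R)}=O\big((T-t)^\omega\big)\quad\text{as }t\to T^-.
\end{equation}
If $\varphi_0,\varphi_1$ are Schwartz functions, then for every $s>\frac d2$
\begin{equation}\label{Eq:Sob}
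(T-t)^{s-\frac d2}\,\norm{U[t]-U_T[t]}_{\dot H^s\times\dot H^{s-1}(\R^d)}\to0\quad\text{as }t\to T^- .
\end{equation}
\end{theorem}

The second theorem shows that the amplitude of the free wave is the right quantity to measure. It requires no regularity of the data. By a \emph{bounded solution} we mean a function in $L^\infty(\Pi)$ that solves the equation in the sense of distributions on $\Pi$. Such functions have Cauchy data; see Section \ref{Sec:Setup}.

\begin{theorem}\label{Thm:Rough}
Let $d\geq3$. There are $\eps_0,\eps_1,C>0$ such that the following hold.
\begin{itemize}
\item[i)] For every free wave $h$ with $\norm h_{L^\infty(\Pi)}\leq\eps_0$ there is exactly one pair $(T,u)$ such that $u$ is a bounded solution of \eqref{Eq:WM}, $u[0]=u_1[0]+h[0]$, and $|T-1|+\norm{u-u_T}_{L^\infty(\Pi)}\leq\eps_1$. It satisfies
\[
|T-1|+\norm{u-u_T}_{L^\infty(\Pi)}\leq C\norm h_{L^\infty(\Pi)} .
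\]
\item[ii)] Conversely, let $u$ be a bounded solution with $|T-1|+\norm{u-u_T}_{L^\infty(\Pi)}\leq\frac12$ for some $T$. Then $u[0]=u_1[0]+h[0]$ for a free wave $h$ with
\[
\norm h_{L^\infty(\Pi)}\leq C\big(|T-1|+\norm{u-u_T}_{L^\infty(\Pi)}\big).
\]
\item[iii)] In the situation of {\rm i)}, $U(t,(T-t)\,\cdot)\to\Phi$ locally uniformly on $\R^d$ as $t\to T^-$ if and only if $H(t,(T-t)\,\cdot)\to0$ in the same sense.
\end{itemize}
\end{theorem}

The third theorem makes no assumption on the size of the data. It describes all smooth solutions that blow up with the profile $\Phi$.

\begin{theorem}\label{Thm:Basin}
Let $d\geq3$. There is $\eps_2>0$ with the following property. Let $U\in C^\infty([0,T)\times\R^d)$ be any corotational solution of \eqref{Eq:WM}, $0<T<\infty$, and put
\[
\mathfrak d(\rho):=\frac1\rho\int_{T-\rho}^T\Big|(T-t)\,\partial_ru(t,0)-\frac2{\sqrt{d-2}}\Big|\,dt .
\]
Then the following statements are equivalent.
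\begin{itemize}
\item[a)] $U$ blows up at time $T$ with the profile $\Phi$, in the sense of \eqref{Eq:Conv}.
\item[b)] $\limsup_{t\to T^-}\sup_{|x|\leq T-t}|U(t,x)-U_T(t,x)|<\eps_2$.
\item[c)] $\limsup_{\rho\to0}\mathfrak d(\rho)<\eps_2$.
\item[d)] $\limsup_{\rho\to0}\mathfrak d(\rho)<\infty$ and $\liminf_{\rho\to0}\mathfrak d(\rho)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The $\dot H^s(\R^d)$-norm of $H$ is a constant multiple of the $\dot H^s(\R^{d+2})$-norm of $h/r$. The radial Sobolev inequality \eqref{Eq:Strauss} therefore gives
\[
|H(t,x)|\lesssim|x|^{s-\frac d2}\norm{H[0]}_{\dot H^s\times\dot H^{s-1}},\qquad \tfrac d2\leq s<\tfrac d2+1 .
\]
So smallness in \eqref{Eq:Glogic} implies \eqref{Eq:Small}. Since \eqref{Eq:Sob} is the Sobolev convergence of \cite{Glo22} written in physical variables, Theorem \ref{Thm:Main} contains the main theorem of that paper. Smallness in the critical Sobolev space also implies \eqref{Eq:Small}, but it is far from necessary. For example, for data supported in $\frac12\leq|x|\leq2$, estimate \eqref{Eq:Kernel} below shows that smallness in $C^{(d-1)/2}\times C^{(d-3)/2}$ suffices. Such data can be arbitrarily large in $\dot H^s\times\dot H^{s-1}$ for any given $s>\frac{d-1}2$.
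\end{remark}

\begin{remark}
By Theorem \ref{Thm:Rough} ii), any condition on the data that makes $|T-1|+\norm{u-u_T}_{L^\infty(\Pi)}$ small also makes $\norm h_{L^\infty(\Pi)}$ small. This is the sense in which our hypothesis is optimal. The condition in iii) holds whenever $H$ is continuous, but it can fail. With $J$ as in \eqref{Def:J}, consider the bounded free wave $\eps\sum_{\la\in2^{\mathbb Z}}J(\la r)\cos(\la t)$. A subsequence of its dyadic rescalings about any point of the axis converges to a wave $\eps\sum_\la J(\la r)\cos(\la t+\theta_\la)$, which does not vanish identically for $t<0$. The corresponding solution stays uniformly close to $U_T$, but its rescalings do not converge to $\Phi$.
\end{remark}

\begin{remark}
We do not prove the conjecture of \cite{BizChmTab00,BizBie15}. Theorem \ref{Thm:Basin} reduces it to an approximate statement about the single function $\partial_ru(t,0)$. If $(T-t)\partial_ru(t,0)$ is bounded, it even suffices to examine one sequence of scales. All our results are restricted to corotational maps.
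\end{remark}

\subsection{Related results and discussion}
Stability of $U_T$ in the backward lightcone was proved for $d=3$ by Donninger \cite{Don11} and Donninger, Sch\"orkhuber and Aichelburg \cite{DonSchAic12}, and in odd dimensions by Chatzikaleas, Donninger and Glogi\'c \cite{ChaDonGlo17}. The mode stability on which these works rest was established in \cite{CosDonXia16,CosDonGlo17}. Regions that reach toward the forward lightcone of the singularity were treated by Biernat, Donninger and Sch\"orkhuber \cite{BieDonSch21} and by Donninger and Ostermann \cite{DonOst24}; see also Kadar and Kehrberger \cite{KadKeh26}. Donninger and Moscatelli \cite{DonMos26} recently removed the symmetry assumption, in the lightcone and at high regularity. All these nonlinear results use norms above the scaling.

At the critical Sobolev regularity, Donninger and Wallauch proved stability in the lightcone for $d=4$ \cite{DonWal23} and $d=3$ \cite{DonWal25}, by means of Strichartz estimates in similarity variables. Together with \cite{Glo22}, these are the results closest to ours. In comparison, we cover all dimensions, the conclusion is global in space, the hypothesis is weaker, and it comes with a converse. Since Theorem \ref{Thm:Rough} is global in time, it also includes stability of $u_T$ in the direction in which it expands. That problem was studied by Bonk and Donninger \cite{BonDon26} in odd dimensions, and by Sanwal, Sch\"orkhuber and Wallauch \cite{SanSchWal26} at the critical Sobolev regularity for $d=4$.

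We do no new spectral analysis. The only spectral input is the linear decay estimate of \cite{Glo22} for smooth data, which we recall as Theorem \ref{Thm:Linear}.

\subsection{Some history on rough data}
The Cauchy theory for equivariant wave maps in the critical Sobolev space goes back to Shatah and Tahvildar-Zadeh \cite{ShaTah94}. Larger Besov spaces, which contain homogeneous data, were used by Planchon \cite{Pla00} for power nonlinearities and by Germain \cite{Ger08} for wave maps. The idea of measuring data by a scale invariant norm of their linear evolution is familiar from the Navier--Stokes equations; see Koch and Tataru \cite{KocTat01}. A H\"older threshold across the past lightcone also governs the stability of self-similar naked singularities, as shown by Singh and Zheng \cite{Sin24,SinZhe26,Zhe26}.

\subsection{Outline of the proof of the main results}
We work in physical coordinates and write the equation for $w=u-u_T$, $t\geq0$, in the form
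\[
w=\text{free wave}+\mc G\big(W_Tw+N_T(w)\big),
\]
where $\mc G$ is the retarded inverse of $r^2\mc P$. In Section \ref{Sec:Setup} we introduce an algebra $Y$ of functions that are H\"older continuous in $\log r$, of an order slightly below $\frac{d-1}2$. In Section \ref{Sec:Free} we show that $\mc G$ is bounded on $Y$, gains regularity, and couples distant dyadic scales only weakly. In Section \ref{Sec:Radial} we use the classical device of exchanging the roles of $t$ and $r$ in a one-dimensional wave equation. It shows that every bounded solution lies in $Y$, which is why the uniform norm suffices. It also yields a comparison principle that controls $w$ by $\partial_rw(t,0)$.

The potential $W_T$ is large, and the central task is to invert $I-\mc GW_T$ on $Y$. By Section \ref{Sec:Reg}, elements of the kernel are smooth before the blowup time, so the linear theory of \cite{Glo22} applies to them. In Section \ref{Sec:Linear} we deduce that the kernel is trivial. We then obtain a bounded inverse by a Fourier series along the dilation group, in the spirit of the operator-valued Wiener lemma of Bochner and Phillips \cite{BocPhi42}. In Section \ref{Sec:Construction} we prove Theorem \ref{Thm:Rough}, selecting $T$ by a Lyapunov--Perron argument as in \cite{Don11,Glo22}. Theorems \ref{Thm:Main} and \ref{Thm:Basin} follow in Sections \ref{Sec:Classical} and \ref{Sec:Basin}.

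\subsection{Notation and conventions}
We set
\[
m:=\tfrac{d-1}2\geq1,\qquad n:=d+2=2m+3,\qquad \sigma:=m-\tfrac14 ,\qquad \Box:=\partial_t^2-\Delta .
\]
Sums over $\la,\rho,\rho'$ run over $2^{\mathbb Z}$. The ball of radius $R$ about the origin is $\B_R$, and $\one_+$ is the indicator function of $\{t\geq0\}$. The function $u_0$ is \eqref{Def:uT} with $T=0$. A smooth function $g$ is a symbol of order $\nu$ if $|\nabla^jg(x)|\lesssim(1+|x|)^{\nu-j}$ for all $j$. Implicit constants may depend on $d$ and on fixed exponents. In Sections \ref{Sec:Reg} and \ref{Sec:Classical} they may also depend on the solution.

\section{Functional setup}\label{Sec:Setup}

\noindent Let $w,F\in L^\infty(\Pi)$ satisfy $\mc Pw=r^{-2}F$ in the sense of distributions. Then $v:=w/r$, viewed as a radial function on $\R^n$, solves
\begin{equation}\label{Eq:v}
\Box v=r^{-3}F .
\end{equation}
This holds across the axis too, because cutting off the set $r\leq\eta$ produces an error $O(\eta^{n-3})$. Thus $v\in C^1(\R,\mc S'(\R^n))$, which gives meaning to the data $w[t]$. Uniqueness, Duhamel's formula and finite speed of propagation for \eqref{Eq:v} are then at our disposal.

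The ansatz $u=u_T+w$ turns \eqref{Eq:WM} into
\begin{equation}\label{Eq:w}
\mc Pw=r^{-2}F_T(w),\qquad F_T(w):=f(u_T+w)-f(u_T)=W_Tw+N_T(w),
\end{equation}
where
\[
W_T:=f'(u_T)=4m\sin^2u_T=\frac{16m(d-2)(T-t)^2r^2}{\big((d-2)(T-t)^2+r^2\big)^2}.
\]
For $\alpha\geq0$, $\rho>0$, and Borel functions $g$ on $(0,\infty)$ and $w$ on $\Pi$, we put
\[
|g|_{\alpha,\rho}:=\norm{g(\rho\,\cdot)}_{C^\alpha[1/2,2]},\qquad \norm w_{\alpha,\rho}:=\sup_{t}|w(t,\cdot)|_{\alpha,\rho},\qquad \norm w:=\sup_{\rho}\norm w_{\sigma,\rho}.
\]
Let $Y$ be the Banach space of all $w$ with $\norm w<\infty$. No regularity in $t$ is required, so sharp cutoffs in time act on $Y$. We use the standard product, composition and interpolation inequalities in H\"older spaces, including their tame forms. Since $r^{j}\partial_{t,r}^ju_T$ is bounded for every $j$, we have
\begin{equation}\label{Eq:Nonlin}
\norm{N_T(w)-N_T(\tilde w)}_{\sigma,\rho}\lesssim(\norm w+\norm{\tilde w})\norm{w-\tilde w}_{\sigma,\rho}
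\end{equation}
for real $w,\tilde w$ in the unit ball of $Y$, uniformly in $T$ and $\rho$.

We will need the following inequality for radial functions on $\R^n$ \cite[Proposition B.1]{Glo22}:
\begin{equation}\label{Eq:Strauss}
r^{\frac n2-s}|\nabla^jv|\lesssim\norm v_{\dot H^{s+j}(\R^n)},\qquad \tfrac12<s<\tfrac n2,\quad j\in\mathbb N_0 .
\end{equation}
We call a free wave $h$ \emph{regular} if the two components of $(h/r)[0]$ are symbols on $\R^n$ of orders $-1$ and $-2$. For $T>0$ we denote by $e_T$ the free wave with data $(\partial_tu_T)[0]$.

\begin{lemma}\label{Lem:Regular}
If $h$ is regular, then $h/r$ and all its derivatives are bounded, and $\norm h_{d/2,\rho}\lesssim_h\rho^{3/4}$. The waves $e_T$ are regular, with $\norm{e_T}_{L^\infty}\lesssim T^{-1}$ and $\norm{\partial_Te_T}_{L^\infty}\lesssim T^{-2}$. The free wave with data $u_1[0]-u_T[0]$ is regular and equals $\int_1^Te_{T'}\,dT'$.
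\end{lemma}

\begin{proof}
The data of $v=h/r$ lie in $\dot H^s\times\dot H^{s-1}(\R^n)$ for all $s>\frac n2-1$, and these norms are conserved. This gives the boundedness of all derivatives, and hence the H\"older bound for $\rho\leq1$. For $r\geq\frac12$, inequality \eqref{Eq:Strauss} with $s=\max\{\frac34,\frac n2-\frac34-j\}$ gives $r^{j+1}|\nabla^jv|\lesssim r^{1/4}+r^{j-m+1/4}$. So $\norm h_{j,\rho}\lesssim\rho^{j-m+1/4}$ for integers $j\geq m$ and $\rho\geq1$. The number $\frac d2=m+\frac12$ is either such an integer or the midpoint of two, and the H\"older bound follows.

We have $r^{-1}\partial_tu_T=2\sqrt{d-2}\,\big(r^2+(d-2)(T-t)^2\big)^{-1}$. So the data of $e_T/r$ and of $\partial_Te_T/r$ are symbols of orders $-2$ and $-4$. The uniform bounds follow from \eqref{Eq:Strauss} with $j=0$, $s=\frac n2-1$, and scaling. The last claim holds because $\partial_Tu_T=-\partial_tu_T$.
\end{proof}

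\section{Estimates of the free evolution}\label{Sec:Free}

\noindent With $J_{d/2}$ denoting the Bessel function, let
\begin{equation}\label{Def:J}
J(z):=z^{1-\frac d2}J_{d/2}(z).
\end{equation}
This is an odd entire function. For $z\gtrsim1$ it is a sum of two terms $e^{\pm iz}c_\pm(z)$, where $c_\pm$ are symbols of order $-m$. By the Fourier transform of radial functions on $\R^n$, the free wave with data $(0,r^{-2}g)$, for $g\in C_c(0,\infty)$, is
\[
\int_0^\infty\sin(\mu t)J(\mu r)\mu^{2m-1}\int_0^\infty J(\mu y)g(y)y^{2m-2}\,dy\,d\mu .
\]
Fix $\chi\in C_c^\infty(\frac12,2)$ with $\sum_\la\chi(\cdot/\la)=1$ on $(0,\infty)$. Let $E_{\la,\rho}(t)g(r)$ be the above integral with the factor $\chi(\mu/\la)\chi(y/\rho)$ inserted. We also set
\[
a_\beta(z):=\begin{cases}z,&z\leq1,\\ z^{\beta-m},&z\geq1,\end{cases}\qquad
b_\alpha(z):=\begin{cases}z^{2m},&z\leq1,\\ z^{m-1-\alpha},&z\geq1,\end{cases}\qquad
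\Theta_L(t):=\frac{L}{L^2+t^2}.
\]

\begin{lemma}
For $\alpha\geq0$ and $i,j\in\mathbb N_0$,
\begin{equation}\label{Eq:Kernel}
|\partial_t^i(r\partial_r)^jE_{\la,\rho}(t)g(r)|\lesssim\la^ia_j(\la r)\,b_\alpha(\la\rho)\sum_\pm\Theta_{\rho+1/\la}(t\pm r)\,|g|_{\alpha,\rho}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. Let $\tilde\chi\in C_c^\infty(\frac14,4)$ equal $1$ on $[\frac12,2]$. Then $E_{\la,1}(\cdot)g(r)$ is the convolution in time of
\[
k(t,r):=\frac1{2\pi}\int_\R e^{i\mu t}\tilde\chi(|\mu|/\la)J(|\mu|r)\,d\mu
\]
and
\[
B(t):=\int_0^\infty\!\!\int_0^\infty\chi(\mu/\la)\sin(\mu t)\mu^{2m-1}J(\mu y)g_1(y)y^{2m-2}\,dy\,d\mu,\qquad g_1:=\chi g .
\]
The properties of $J$ and two integrations by parts in $\mu$ give
\[
|\partial_t^i(r\partial_r)^jk(t,r)|\lesssim\la^ia_j(\la r)\sum_\pm\Theta_{1/\la}(t\pm r).
\]
For $\la\leq1$ they also give $|B|\lesssim\la^{2m}\Theta_{1/\la}\norm{g_1}_{L^\infty}$.

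Let $\la\geq1$. Then $B$ is a sum of four integrals with phases $\mu(\pm t\pm y)$ and amplitudes of order $m-1$ in $\mu\simeq\la$. Each $\mu$-integral is $O(\la^{m-1}\Theta_{1/\la}(t\pm y))$. If we first integrate by parts $N$ times in $y$, we obtain
\[
|B(t)|\lesssim\la^{m-1-N}\Theta_1(t)\norm{g_1}_{C^N},\qquad N\in\mathbb N_0,
\]
for any $g_1\in C^N$ supported in $[\frac14,4]$. Now split $g_1$ into its mollification at scale $1/(10\la)$ and a remainder. For $N\geq\alpha$, the first part has $C^N$-norm $O(\la^{N-\alpha}|g|_{\alpha,1})$. The second has supremum $O(\la^{-\alpha}|g|_{\alpha,1})$. Hence $|B|\lesssim b_\alpha(\la)\Theta_{1+1/\la}|g|_{\alpha,1}$ for all $\la$. The lemma follows from $\Theta_L*\Theta_{L'}=\pi\Theta_{L+L'}$.
\end{proof}

We define
\[
\mc GF(t,\cdot):=\sum_{\la,\rho}\int_{-\infty}^tE_{\la,\rho}(t-t')F(t',\cdot)\,dt',\qquad
\mc EF(t,\cdot):=\sum_{\la,\rho}\int_{\R}E_{\la,\rho}(t-t')F(t',\cdot)\,dt' .
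\]

\begin{proposition}\label{Prop:G}
Let $\alpha>m-1$, $\alpha\neq m$, and $0\leq\beta<\alpha+1$. Then
\begin{equation}\label{Eq:G}
\norm{\mc GF}_{\beta,\rho}+\norm{\mc EF}_{\beta,\rho}\lesssim\sum_{\rho'\leq\rho}\Big(\frac\rho{\rho'}\Big)^{\beta-m}\norm F_{\alpha,\rho'}+\sum_{\rho'>\rho}\Big(\frac\rho{\rho'}\Big)^{\min\{1,\alpha+1-m\}}\norm F_{\alpha,\rho'} .
\end{equation}
In particular, $\mc G$ and $\mc E$ are bounded on $Y$. Moreover, the following hold for $F\in Y$.
\begin{itemize}
\item[i)] If $F=0$ for $t$ outside an interval $I$, then $\norm{\mc GF}\lesssim\sup_\rho\min\{1,|I|/\rho\}\norm F_{\sigma,\rho}$.
\item[ii)] If $F=0$ for $|t|\leq K$, then $|\mc EF(t,r)|\lesssim(r/K)^{1/2}\norm F$ for $|t|+r\leq K/2$.
\item[iii)] $|\mc GF(t,r)-\mc GF(t',r)|\lesssim(|t-t'|/r)^{1/2}\norm F$.
\item[iv)] If $(F_j)$ is bounded in $Y$ and $F_j(t,\cdot)\to F(t,\cdot)$ locally uniformly on $(0,\infty)$ for almost every $t$, then $\mc GF_j\to\mc GF$ pointwise.
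\end{itemize}
\end{proposition}

\begin{proof}
Integrate \eqref{Eq:Kernel} in time and interpolate in $j$. The term with indices $\la,\rho'$ then contributes at most $Ca_\beta(\la\rho)b_\alpha(\la\rho')\norm F_{\alpha,\rho'}$ to the left side of \eqref{Eq:G}. As a function of $\la$, this is a nonzero power on each of the intervals cut out by $1/\rho$ and $1/\rho'$. It increases for small $\la$ and decreases for large $\la$. So the sum over $\la$ is controlled by the values at these two points, and this gives \eqref{Eq:G}.

Claim i) follows in the same way, since the integral of $\Theta_{\rho'+1/\la}$ over an interval of length $|I|$ is $O(\min\{1,|I|/\rho'\})$. For ii), use $\int_{|t|\geq K/2}\Theta_L\lesssim(L/K)^{1/2}$ and
\[
\sum_\la a_0(\la r)\la^{-1/2}\sum_{\rho'}b_\sigma(\la\rho')(1+\la\rho')^{1/2}\lesssim r^{1/2}.
\]
Since $E_{\la,\rho}(0)=0$, a time derivative of one term of $\mc GF$ costs a factor $\la$. So iii) follows from $\sum_\la(\la r)^{1/2}a_0(\la r)\lesssim1$. In iv), interpolation gives $|F_j(t,\cdot)-F(t,\cdot)|_{m-1/2,\rho}\to0$, and we conclude by \eqref{Eq:Kernel} and dominated convergence.
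\end{proof}

Let $F\in Y$. By construction, $\mc G(\one_{t\geq t_0}F)$ is the solution of $\mc Pw=r^{-2}\one_{t\geq t_0}F$ that vanishes for $t<t_0$. It converges boundedly to $\mc GF$ as $t_0\to-\infty$. Thus $\mc P\mc GF=r^{-2}F$, and $\mc G$ commutes with dilations and time translations. The function $\mc EF$ is a free wave, and it agrees with $\mc GF$ at all times after the support of $F$.

\section{Evolution in the radial direction}\label{Sec:Radial}

\noindent If $\mc Pw=r^{-2}F$, then $\psi:=r^mw$ satisfies
\begin{equation}\label{Eq:psi}
\partial_r^2\psi-\partial_t^2\psi=r^{m-2}G,\qquad G:=m(m+1)w-F .
\end{equation}
We have $0\leq f'\leq4m\leq2m(m+1)$. So if $w$ is a free wave, or the difference of two solutions of \eqref{Eq:WM}, then
\begin{equation}\label{Eq:Lip}
|G|\leq m(m+1)|w| .
\end{equation}
The domains of dependence for the evolution in $r$ are the triangles
\[
\mc T(t_-,t_+):=\{(t,r)\in\Pi:\ t_-<t-r,\ t+r<t_+\},\qquad-\infty\leq t_-<t_+\leq\infty .
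\]
For a function on such a triangle $\mc T$, we define a scale invariant H\"older norm in both variables,
\[
[w]_\alpha:=\sup_{\rho>0}\norm{w(\rho\,\cdot)}_{C^\alpha(\rho^{-1}\mc T\cap\{1/2<r<2\})} .
\]

\begin{lemma}\label{Lem:Holder}
Let $0<\beta<m$ and $M>0$. Suppose that $|w|\leq M$ on a triangle $\mc T$, and that $w$ solves there, in the sense of distributions, either $\mc Pw=0$ or \eqref{Eq:w}. Then, after modification on a null set,
\[
[w]_\beta\lesssim_M\norm w_{L^\infty(\mc T)},
\]
uniformly in $\mc T$ and $T$. In particular, $\norm w\lesssim_M\norm w_{L^\infty}$ if $\mc T=\Pi$.
\end{lemma}

\begin{proof}
Use the null coordinates $p=t-r$ and $q=t+r$. For $t_-<p<q<q'<t_+$, integrate \eqref{Eq:psi} over $[p,q]\times[q,q']$. One corner of this rectangle lies on the axis, where $\psi$ vanishes, so
\begin{equation}\label{Eq:Rect}
\psi(p,q')-\psi(p,q)=\psi(q,q')+\frac14\iint_{[p,q]\times[q,q']}r^{m-2}G .
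\end{equation}
If $q-p\simeq1$ and $\eta:=q'-q\leq1$, the right side is $O(\eta\log(2/\eta))\norm w_{L^\infty}$, because $m\geq1$. Increments in $p$ are treated in the same way. By scaling, $[w]_\alpha\lesssim\norm w_{L^\infty}$ for every $\alpha<1$. To justify this for a merely bounded $w$, apply it to the time mollifications of $\psi$ and $G$, and pass to the limit.

Now let $m>1$. Divide \eqref{Eq:Rect} by $\eta$ and let $\eta\to0$. Together with the analogous formula in $p$, this gives
\[
(\partial_r\pm\partial_t)\psi(t,r)=r^{m-1}\int_0^1y^{m-2}\,G\big(t\pm(1-y)r,\,yr\big)\,dy .
\]
The linear maps $(t,r)\mapsto(t\pm(1-y)r,yr)$ send $\mc T$ into itself. Composition with them increases $[\,\cdot\,]_\alpha$ by a factor of at most $Cy^{-\alpha}$. Hence $[w]_{\alpha+1}\lesssim[w]_\alpha+[G]_\alpha$ for $\alpha<m-1$. If $[w]_\alpha\lesssim_M\norm w_{L^\infty}$, then the same bound holds for $[G]_\alpha$. The lemma follows by induction, starting from the fractional part of $\beta$.
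\end{proof}

Let $\kappa(y):=c\,(1-y^2)_+^m$, normalized by $\int\kappa=1$. For a function $A$ of one variable, put
\[
h^A(t,r):=r\int_{-1}^1\kappa(y)A(t+ry)\,dy .
\]
Then $h^A/r$ is the average of the plane waves $A(t+x\cdot\theta)$ over $\theta\in\mathbb S^{n-1}$. So for smooth $A$, $h^A$ is a smooth free wave with $\partial_rh^A(\cdot,0)=A$.

\begin{lemma}[Comparison principle]\label{Lem:Comparison}
Let $w$ be a smooth free wave, or the difference of two smooth solutions of \eqref{Eq:WM}, near the closure of a bounded triangle $\mc T$. Let $A:=\partial_rw(\cdot,0)$. Then $|w|\leq h^{|A|}$ on $\mc T$. If $w$ is a free wave, then $w=h^A$ on $\mc T$.
\end{lemma}

\begin{proof}
Both $\psi$ and $\partial_r\psi$ vanish on the axis, so d'Alembert's formula gives
\[
r^mw(t,r)=\frac12\iint_{\mc T(t-r,t+r)}(r')^{m-2}G(t',r')\,dt'dr' .
\]
Let $h:=h^{A_\eta}$, where $A_\eta:=(A^2+\eta^2)^{1/2}$ and $\eta>0$. This wave obeys the same formula with $G=m(m+1)h$. We have $|w|<h$ for small $r>0$. If this inequality fails somewhere in the closed triangle, choose such a point with minimal $r>0$. There the two formulas and \eqref{Eq:Lip} give $|w|<h$, a contradiction. Now let $\eta\to0$. For the last claim, apply the first to $w-h^A$.
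\end{proof}

The next lemma turns the local assumption \eqref{Eq:Small} into a global one.

\begin{lemma}\label{Lem:Local}
Let $h$ be a smooth free wave with $|h|\leq\eps$ for $|t|+r\leq1+\delta$. Then there is a regular free wave $\tilde h$ such that $\tilde h=h$ for $|t|+r\leq1+\delta/2$ and $\norm{\tilde h}_{L^\infty(\Pi)}\lesssim_\delta\eps$.
\end{lemma}

\begin{proof}
Write $h=h^A$ and $\kappa_r:=r^{-1}\kappa(\cdot/r)$. Then $|\kappa_r*A|\leq\eps/r$ for $|t|\leq1+\delta-r$. Let $\zeta$ be supported in $|t|\leq1+3\delta/4$, with $\zeta''$ a finite measure. For $r_0\leq\delta/8$ and $r_j:=2^{-j}r_0$, telescoping gives
\[
\langle A,\zeta\rangle=\langle\kappa_{r_0}*A,\kappa_{r_0}*\zeta\rangle+\sum_{j\geq0}\big\langle(\kappa_{r_{j+1}}+\kappa_{r_j})*A,\ (\kappa_{r_{j+1}}-\kappa_{r_j})*\zeta\big\rangle .
\]
As $\kappa$ is even, the $L^1$-norm of $(\kappa_{r_{j+1}}-\kappa_{r_j})*\zeta$ is $O(r_j^2\int|\zeta''|)$. Therefore
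\[
|\langle A,\zeta\rangle|\lesssim\eps\Big(r_0^{-1}\int|\zeta|+r_0\int|\zeta''|\Big).
\]
Let $\chi_0$ be a smooth cutoff that equals $1$ for $|t|\leq1+\delta/2$ and is supported in $|t|\leq1+3\delta/4$. Put $\tilde h:=h^{\chi_0A}$. Given $(t,r)\in\Pi$, take $\zeta=\chi_0\,\kappa_r(t-\cdot)$ and $r_0=\min\{r,\delta/8\}$. This is allowed because $\kappa''$ is a finite measure. We obtain $|\langle A,\zeta\rangle|\lesssim_\delta\eps/r$, that is, $|\tilde h(t,r)|\lesssim_\delta\eps$.

For large $r$, the data of $\tilde h/r$ are $r^{-1}\int\kappa(t/r)\chi_0A\,dt$ and $-r^{-2}\int\kappa'(t/r)\chi_0A\,dt$. So $\tilde h$ is regular.
\end{proof}

\section{Regularity before the blowup time}\label{Sec:Reg}

\noindent In this section and the next one we place the singularity at $t=0$. The following lemma is used for both the linear and the nonlinear problem.

\begin{lemma}\label{Lem:Smooth}
Let $w\in Y$ satisfy one of the following conditions.
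\begin{itemize}
\item[(L)] $w=\mc G(W_0w)$ for $t\in I:=(-\infty,t_1)$, where $t_1\leq0$.
\item[(N)] $w$ is real and vanishes for $t<-T$, where $\frac12\leq T\leq\frac32$, and $w=h+\mc GF_0(w)$ for $t\in I:=[-T,0)$. Here $h$ is a time translate of a regular free wave. In addition, $\norm w_{\sigma,\rho}\lesssim\rho^\gamma$ for some $\gamma\in(0,\frac34]$.
\end{itemize}
Then $v=w/r$ is smooth on $I\times\R^n$. For all $j\in\mathbb N_0$ and $R\geq1$,
\begin{equation}\label{Eq:TypeI}
|\partial_{t,x}^jv(t,x)|\lesssim_{j,R}|t|^{-1-j},\qquad t\in I,\quad|x|\leq R|t| .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ denote the source, $W_0w$ or $F_0(w)$.

\emph{Step 1: a Lipschitz bound at the axis.} Fix a time in $I$ and rescale it to $-1$. As $\mc G$ is causal, we may take all norms over $t\leq-1$. In case (N) the dilation factor is at most $\frac32$, so the bounds on $w$ and $h$ are preserved uniformly. On $t\leq-1$ we have $\norm{u_0}_{d/2,\rho}\lesssim\min\{1,\rho\}$. We first show that
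\begin{equation}\label{Eq:F2}
\norm F_{\sigma,\rho}\lesssim\min\{1,\rho^2\}.
\end{equation}
In case (L) this is clear. In case (N), suppose that $\norm w_{\sigma,\rho}\lesssim\min\{1,\rho^\nu\}$ with $0<\nu\leq\frac34$. Since $f$ vanishes to third order at zero, $\norm F_{\sigma,\rho}\lesssim\min\{1,\rho^{3\nu}\}$. By Lemma \ref{Lem:Regular} and \eqref{Eq:G} with $\alpha=\beta=\sigma$, we may then replace $\nu$ by any $\nu'\leq\frac34$ with $\nu'<3\nu$. After finitely many steps we reach $\nu=\frac34$, and \eqref{Eq:F2} follows.

Next, \eqref{Eq:G} with $\alpha=\sigma$ and $\beta=\frac d2$ gives $\norm w_{d/2,\rho}\lesssim\rho^{3/4}$. We use the cubic vanishing for $\rho\leq1$, and the tame estimates with the boundedness of $w$ for $\rho\geq1$, to infer $\norm F_{d/2,\rho}\lesssim\min\{\rho^2,\rho^{3/4}\}$. Now \eqref{Eq:G} with $\alpha=\frac d2>m$ and $\beta=0$ gives $|w|\lesssim r$.

Let $j_0:=\lceil m\rceil\leq\frac d2$. For $j\leq j_0$ we have $|\nabla^jv|\lesssim r^{-1/4-j}$, which is locally square integrable on $\R^n$. Undoing the scaling, we obtain for $t\in I$
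\begin{equation}\label{Eq:Hj}
|v(t,\cdot)|\lesssim|t|^{-1},\qquad\norm{\nabla^jv(t,\cdot)}_{L^2(\B_{R|t|})}\lesssim|t|^{\frac n2-1-j}\quad\text{for }j\leq j_0 .
\end{equation}

\emph{Step 2: higher derivatives.} For $t<0$, the source $S:=r^{-3}F$ in \eqref{Eq:v} is a smooth function of $(t,x,v)$, since $f(y)/y^3$ is a smooth function of $y^2$. Suppose that \eqref{Eq:Hj} holds up to some order $j\geq j_0$. Moser's inequality on $\B_R$ and scaling give
\[
\norm{\nabla^jS(t,\cdot)}_{L^2(\B_{R|t|})}\lesssim|t|^{\frac n2-3-j}.
\]
The exponent is at most $-\frac32$. Apply the energy inequality in the cone $|x|\leq R|t|$ to $\nabla^j\big(r^{-1}\mc G(\one_{t\geq t_0}F)\big)$, and let $t_0\to-\infty$. This yields \eqref{Eq:Hj} at order $j+1$. In case (N), the additional term $h/r$ obeys the same bound by Lemma \ref{Lem:Regular}.

By induction and Sobolev embedding, \eqref{Eq:TypeI} holds for all spatial derivatives. The equation $\partial_t^2v=\Delta v+S$ and interpolation in time give the remaining ones.
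\end{proof}

\section{Inversion of the linearized operator}\label{Sec:Linear}

\noindent The potential $V:=r^{-2}W_0$ is smooth on $\R^{1+n}\setminus\{0\}$, even in $t$, and homogeneous of degree $-2$. We rely on the following result.

\begin{theorem}[Glogi\'c \cite{Glo22}]\label{Thm:Linear}
There are $\omega_0>0$ and $N\in\mathbb N$ with the following property. Let $R\geq1$, and let $z$ solve $\Box z=Vz$ on $[-1,0)\times\R^n$. Assume that $z[-1]$ is smooth, radial, supported in $\B_{2R}$, and has $C^N$-norm at most one. Then there is a constant $c$ with $|c|\lesssim_R1$ such that
\[
\big|\partial_t^j\big(z-c\,r^{-1}\partial_tu_0\big)\big|\lesssim_R|t|^{\omega_0-1-j}\quad\text{on }[-1,0)\times\R^n,\qquad j=0,1 .
\]
\end{theorem}

This is \cite[Propositions 5.3, 6.1 and 6.2]{Glo22} in physical variables. Indeed, with $\tau=-\log|t|$ and $\xi=x/|t|$, the pair $(|t|z,t^2\partial_tz)$ evolves by the semigroup $\mathbf S(\tau)$ of that paper. The cited results state that $\mathbf S(\tau)=e^\tau\mathbf P+O(e^{-\omega_0\tau})$, where $\mathbf P$ is a rank one projection onto the mode given by $r^{-1}\partial_tu_0$. The underlying Sobolev space contains the radial test functions and embeds into $L^\infty\times L^\infty$ \cite[Lemma 4.4]{Glo22}.

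We put $\mc Kw:=\mc G(W_0w)$. In this section, functions may be complex-valued.

\begin{proposition}[Liouville property]\label{Prop:Liouville}
Let $w\in Y$ satisfy $w=\mc Kw$ for $t<t_1$, where $t_1\leq\infty$. If $t_1<0$, then $w$ is a constant multiple of $\partial_tu_0$ for $t<t_1$. If $t_1\geq0$, then $w=0$ for $t<t_1$.
\end{proposition}

\begin{proof}
First let $t_1\leq0$, and fix $R\geq1$. For $t_2<t_1$, cut off the data of $v=w/r$ at time $t_2$ between the radii $R|t_2|$ and $2R|t_2|$. By Lemma \ref{Lem:Smooth}, the rescaled data are bounded in $C^N$ uniformly in $t_2$. Theorem \ref{Thm:Linear} and finite speed of propagation give constants $c(t_2)$ with
\[
|v-c(t_2)\,r^{-1}\partial_tu_0|\leq C|t|^{-1}|t/t_2|^{\omega_0},\qquad t_2\leq t<t_1,\quad|x|\leq R|t|,
\]
where $C$ does not depend on $t_2$. Letting $t_2\to-\infty$, we get $w=c\,\partial_tu_0$ in this cone. As $R$ is arbitrary, this holds for all $t<t_1$. If $t_1=0$, then $c=0$ because $w$ is bounded.

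Now let $t_1>0$. We know that $v=0$ for $t<0$. Since $V$ is smooth away from the origin, $v$ is supported in $|x|\leq t$ for $t<t_1$. There $|v|\lesssim r^{-1}$ and $|V|\lesssim t^{-2}$. Hence $\norm{Vv(t,\cdot)}_{L^2}\lesssim t^{n/2-3}$, which is integrable at zero. The energy inequality gives $\norm{\partial_tv(t,\cdot)}_{L^2}\lesssim t^{n/2-2}$. Consequently
\[
\norm{v(t,\cdot)}_{L^1(\R^n)}\lesssim t^{n-1},\qquad\norm{\partial_tv(t,\cdot)}_{L^1(\R^n)}\lesssim t^{n-2}.
\]
Fix $t_2\in(0,t_1)$, and let $z$ solve $\Box z=Vz$ on $(0,t_2]\times\R^n$ with arbitrary radial test functions as data at $t_2$. By Theorem \ref{Thm:Linear} and time reflection, $z=O(t^{-2})$ and $\partial_tz=O(t^{-3})$. So the conserved quantity $\int(z\,\partial_tv-v\,\partial_tz)\,dx$ is $O(t^{n-4})$ as $t\to0$. It therefore vanishes, and $v[t_2]=0$.
\end{proof}

\begin{proposition}\label{Prop:Inverse}
The operator $I-\mc K$ has a bounded inverse $\mc R$ on $Y$. There is $\gamma\in(0,\frac18)$ such that
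\begin{equation}\label{Eq:R}
\norm{\mc Rg}_{\sigma,\rho}\lesssim\sum_{\rho'}\min\Big\{\frac\rho{\rho'},\frac{\rho'}\rho\Big\}^{2\gamma}\norm g_{\sigma,\rho'} .
\end{equation}
\end{proposition}

\begin{proof}
Injectivity is the case $t_1=\infty$ of Proposition \ref{Prop:Liouville}. Let $Dw(t,r):=w(2t,2r)$ and $Y_{\rm per}:=\{w\in Y:Dw=w\}$. The operator $\mc K$ commutes with $D$. By \eqref{Eq:G}, the operators
\[
\mc K(\zeta):=r^{-\zeta}\,\mc K\,r^\zeta,\qquad|\Re\zeta|<\tfrac14,
\]
are bounded on $Y_{\rm per}$. They depend holomorphically on $\zeta$, because the sum over the dyadic pieces of the source converges locally uniformly.

Let $\Re\zeta=0$. By \eqref{Eq:G} and Proposition \ref{Prop:G} iii), the image of the unit ball under $\mc K(\zeta)$ is bounded in $\norm\cdot_{m-1/8,1}$ and equicontinuous on $\R\times[\frac12,2]$. Also, $|W_0(t,\cdot)|_{\sigma,1}\to0$ as $|t|\to\infty$. By the Arzel\`a--Ascoli theorem and interpolation, $W_0\mc K(\zeta)$ is compact on $Y_{\rm per}$, and hence so is $\mc K(\zeta)^2$. Thus $I-\mc K(\zeta)$ is Fredholm of index zero. It is injective because $r^\zeta Y_{\rm per}\subset Y$, and so it is invertible. By continuity, there is $\gamma\in(0,\frac18)$ such that $I-\mc K(\zeta)$ is invertible on the rectangle $|\Re\zeta|\leq2\gamma$, $0\leq\Im\zeta\leq2\pi/\log2$.

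Let $g\in Y$ be supported in $\frac12\leq r\leq2$. For $\zeta$ in the rectangle, set
\[
g_\zeta:=\sum_{j\in\mathbb Z}2^{-j\zeta}D^jg,\qquad w_\zeta:=r^\zeta\big(I-\mc K(\zeta)\big)^{-1}(r^{-\zeta}g_\zeta).
\]
Then $w_\zeta$ is the unique solution of $(I-\mc K)w_\zeta=g_\zeta$ with $Dw_\zeta=2^\zeta w_\zeta$ and $\norm{w_\zeta}_{\sigma,1}<\infty$. In particular, it takes the same values on the two horizontal sides of the rectangle. By Cauchy's theorem, the mean $w$ of $w_\zeta$ over a vertical cross-section does not depend on $\Re\zeta$.

The mean of $g_\zeta$ is $g$, so $(I-\mc K)w=g$. The choices $\Re\zeta=\pm2\gamma$ give $\norm w_{\sigma,\rho}\lesssim\min\{\rho,1/\rho\}^{2\gamma}\norm g$. For a general $g\in Y$, apply this after rescaling to each piece $\chi(r/\rho')g$, and sum. This proves surjectivity and \eqref{Eq:R}.
\end{proof}

\section{Construction of bounded solutions}\label{Sec:Construction}

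\noindent From now on all functions are real. Let $T\in[\frac12,\frac32]$, let $\mc K_T:=\mc GW_T$, and let $\mc R_T:=(I-\mc K_T)^{-1}$. These operators are time translates of $\mc K$ and $\mc R$. The inverse $\mc R_T$ is not causal, and the next lemma identifies the defect. We denote by $Y_+$ the space of functions in $Y$ that vanish for $t<0$.

\begin{lemma}\label{Lem:Correction}
There are linear functionals $\ell_T$ on $Y_+$, bounded uniformly in $T$, with $\ell_T(\one_+e_T)=1$ and the following property. For $g,w\in Y_+$ and $c\in\R$,
\[
(I-\mc K_T)w=g-c\,\one_+e_T\quad\Longleftrightarrow\quad w=\one_+\mc R_Tg\ \text{ and }\ c=\ell_T(g).
\]
\end{lemma}

\begin{proof}
The function $\partial_tu_T$ solves the linearized equation. By Lemma \ref{Lem:Regular}, the free wave with the same data at a time $t_0<0$ is $O(|t_0|^{-1})$. Duhamel's formula and the limit $t_0\to-\infty$ show that $\mc K_T(\one_{t<0}\partial_tu_T)=\partial_tu_T$ for $t<0$. For $t\geq0$, the left side is then the free wave $e_T$. Hence
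\[
\mc R_T(\one_+e_T)=-\one_{t<0}\,\partial_tu_T .
\]
For $g\in Y_+$, Proposition \ref{Prop:Liouville} shows that $\mc R_Tg=-\ell_T(g)\,\partial_tu_T$ for $t<0$, with a number $\ell_T(g)=O(\norm g)$. So $\mc R_T(g-c\one_+e_T)$ belongs to $Y_+$ exactly when $c=\ell_T(g)$, and in that case it equals $\one_+\mc R_Tg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rough}]
\emph{Existence.} Let $\eps:=\norm h_{L^\infty}$. The free wave with data $u_1[0]+h[0]-u_T[0]$ is
\[
h_T:=h+\int_1^Te_{T'}\,dT' .
\]
By Lemmas \ref{Lem:Regular} and \ref{Lem:Holder},
\begin{equation}\label{Eq:hT}
\norm{h_T-(T-1)e_T}\lesssim\eps+|T-1|^2,\qquad\norm{e_T}\lesssim1 .
\end{equation}
By \eqref{Eq:Nonlin} and the boundedness of $\mc G$ and $\mc R_T$, the map
\begin{equation}\label{Eq:Map}
w\mapsto\one_+\mc R_T\big(\one_+h_T+\mc GN_T(w)\big)
\end{equation}
has Lipschitz constant at most $\frac12$ on a closed ball $\mc B\subset Y_+$ about zero, whose radius depends only on $d$. If $\eps+|T-1|$ is small, it has a fixed point $w_T\in\mc B$ with $\norm{w_T}\lesssim\eps+|T-1|$. Put $c(T):=\ell_T(\one_+h_T+\mc GN_T(w_T))$. By Lemma \ref{Lem:Correction}, $(w_T,c(T))$ is the only solution in $\mc B\times\R$ of
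\begin{equation}\label{Eq:Modified}
w=\one_+(h_T-c\,e_T)+\mc GF_T(w).
\end{equation}
From \eqref{Eq:hT} we get
\[
c(T)=T-1+O(\eps+|T-1|^2).
\]

The function $c$ is continuous. Indeed, let $T_j\to T$. By \eqref{Eq:Modified} and Proposition \ref{Prop:G} iii), a subsequence of $(w_{T_j},c(T_j))$ converges locally uniformly to a pair in $\mc B\times\R$. By Proposition \ref{Prop:G} iv), this pair solves \eqref{Eq:Modified}, so it equals $(w_T,c(T))$. The intermediate value theorem now yields $T$ with $|T-1|\lesssim\eps$ and $c(T)=0$. Then $w_T$ solves \eqref{Eq:w} for $t\geq0$ with data $h_T[0]$.

To treat $t\leq0$, note that $u_T(2T-t,r)=2\pi-u_T(t,r)$. So \eqref{Eq:w} is invariant under $w\mapsto\check w$, where $\check w(t,r):=-w(2T-t,r)$. By Proposition \ref{Prop:Liouville}, $\mc R_T$ preserves the property of vanishing for $t<2T$. We can therefore solve
\begin{equation}\label{Eq:Backward}
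\check w=\mc R_T\big(\one_{t\geq2T}\,\check h_T+\mc GN_T(\check w)\big)
\end{equation}
by contraction among such functions, with $\norm{\check w}\lesssim\eps$. This gives a solution for $t\leq0$ with the same data. The two parts together form a bounded solution $u=u_T+w$ that obeys the estimate in i).

\emph{The converse.} Let $u$ be as in ii), and put $w:=u-u_T$ and $F:=F_T(w)$. By Lemma \ref{Lem:Holder}, $\norm w+\norm F\lesssim\norm w_{L^\infty}$. The free wave with data $w[0]$ is $w-\mc GF+\mc E(\one_{t<0}F)$, so its supremum is $O(\norm w_{L^\infty})$. Subtracting $\int_1^Te_{T'}dT'$, we obtain ii).

\emph{Uniqueness.} Let $(T,u)$ and $(\tilde T,\tilde u)$ be two pairs as in i), with $T\leq\tilde T$. Fix $T'\in(0,T)$. For $0\leq t\leq T'$, the difference $z:=u-\tilde u$ satisfies
\[
z=\mc G(\one_+Qz),\qquad Q:=\int_0^1f'(\tilde u+yz)\,dy .
\]
On this time interval, Lemma \ref{Lem:Holder} gives $\norm Q_{\sigma,\rho}\lesssim\eps_1+\min\{1,\rho/(T-T')\}$. Suppose that $z$ vanishes from time zero up to the left endpoint of an interval $I\subset[0,T']$. Then Proposition \ref{Prop:G} i) gives
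\[
\norm{\one_Iz}\lesssim\Big(\eps_1+\frac{|I|}{T-T'}\Big)\norm{\one_Iz}.
\]
For small $\eps_1$ we conclude in finitely many steps that $z=0$ on $[0,T']$. Hence $|u_T-u_{\tilde T}|\leq2\eps_1$ for $0\leq t<T$, which forces $T=\tilde T$. Now $\one_+(u-u_T)$ and $\one_+(\tilde u-u_T)$ both lie in $\mc B$ and solve \eqref{Eq:Modified} with $c=0$, so they agree. For $t\leq0$ we use \eqref{Eq:Backward} in the same way.

\emph{Convergence.} Since $h_T-h=O(r)$, we may replace $h$ by $h_T$ in iii). Take any points $(t_j,r_j)\in\Pi$ with $t_j\to T^-$ and $r_j/(T-t_j)$ bounded. Let $w^j(t,r):=w(t_j+r_jt,r_jr)$, and define $h^j$ from $h_T$ in the same way. By Lemma \ref{Lem:Holder}, along a subsequence $w^j\to w^\infty$ and $h^j\to h^\infty$ locally uniformly on $\Pi$, and $(T-t_j)/r_j\to S\in(0,\infty]$. By Proposition \ref{Prop:G} iv),
\[
w^\infty=h^\infty+\mc GF_S(w^\infty).
\]
For $S=\infty$ we set $F_S=N_S=f$ and $\mc R_S=I$.

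Suppose that $H(t,(T-t)\,\cdot)\to0$ locally uniformly. Then $h^\infty=0$ for $t<S$, and hence everywhere, as it is a free wave. Thus $w^\infty=\mc R_S\mc GN_S(w^\infty)$. Since $\norm{w^\infty}\lesssim\eps_0$, this implies $w^\infty=0$, and so $w(t_j,r_j)\to0$.

Suppose instead that $w(t,(T-t)\,\cdot)\to0$ locally uniformly. Then $w^\infty=0$ for $t<S$. By causality $h^\infty(0,1)=0$, so $h_T(t_j,r_j)\to0$. As the points were arbitrary, iii) follows.
\end{proof}

\section{Upgrade to classical solutions}\label{Sec:Classical}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\tilde h$ be the wave from Lemma \ref{Lem:Local}. Let $T$ and $\tilde u=u_T+w$ be the pair that Theorem \ref{Thm:Rough} assigns to it. For small $\eps_0$ we have $|T-1|+\norm w_{L^\infty}\leq C\eps\leq\delta/4$.

\emph{Step 1: smoothness and decay.} The wave $\tilde h_T$ is regular and belongs to $Y$. So it has finite weighted norm $\sup_\rho\rho^{-\gamma}\norm\cdot_{\sigma,\rho}$, with $\gamma$ from Proposition \ref{Prop:Inverse}. By \eqref{Eq:G} and \eqref{Eq:R}, $\mc G$ and $\mc R_T$ are bounded in this norm. By \eqref{Eq:Nonlin}, the weighted norms $X_j$ of the iterates of \eqref{Eq:Map}, started at zero, satisfy $X_{j+1}\leq C'+\frac12X_j$ if $\eps_0$ is small. Hence $\norm{\one_+w}_{\sigma,\rho}\lesssim\rho^\gamma$.

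So Lemma \ref{Lem:Smooth} applies after a time translation, and $\tilde U$ is smooth on $[0,T)\times\R^d$. The rescalings $\la v(T+\la t,\la x)$ of $v=w/r$ have uniformly bounded derivatives of all orders on $[-2,-1]\times\B_R$. Their $L^2$-norms there are $O(\la^\gamma)$. With $\omega:=\gamma/2$, interpolation gives
\begin{equation}\label{Eq:Decay}
|\partial_{t,x}^j(\tilde U-U_T)|\lesssim_{j,R}(T-t)^{\omega-j},\qquad|x|\leq R(T-t).
\end{equation}

\emph{Step 2: the original data.} Away from the axis, $r^mu$ solves a one-dimensional wave equation with a smooth right side. This right side is globally Lipschitz in the unknown, locally uniformly in $r>0$. Hence smooth data at a time $t_0$ have a unique smooth development on $\{r>t-t_0\geq0\}$.

The prescribed data agree with those of $\tilde u$ for $r\leq1+\delta/2$. The set $\Omega:=\{0\leq t<T,\ t+r\leq1+\delta/2\}$ contains $[0,T)\times[0,\delta/4]$. We glue the above developments to $\tilde u|_\Omega$ in time steps of length $\delta/8$. This produces a solution $U\in C^\infty([0,T)\times\R^d)$ with the prescribed data, which extends smoothly to $t=T$ for $x\neq0$. Smooth solutions are unique by the energy inequality for \eqref{Eq:v}. Since $U=\tilde U$ on $\Omega$, the uniform bound and \eqref{Eq:Conv} follow.

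\emph{Step 3: Sobolev norms.} We claim that
\begin{equation}\label{Eq:Decay2}
|\partial_{t,x}^j(U-U_T)|\lesssim_j(T-t+r)^{\omega-j}\quad\text{on }[0,T)\times\B_6 .
\end{equation}
Only a neighborhood of $(T,0)$ matters, and \eqref{Eq:Decay} covers the part where $r\leq8(T-t)$. For small $\rho$, it also shows that the data of $u-u_T$ on $\{T-\rho/4\}\times[\rho/2,2\rho]$, rescaled to unit size, are $O(\rho^\omega)$ in every $C^j$. On their domain of dependence up to time $T$, the rescaled equation \eqref{Eq:w} is a one-dimensional wave equation that does not depend on $\rho$. It has smooth coefficients and admits the zero solution. Energy estimates thus propagate the bound $O(\rho^\omega)$, which proves \eqref{Eq:Decay2}.

Now let $\varphi_0,\varphi_1$ be Schwartz functions. Energy estimates in the region $r\geq1+t$ bound all $H^j$-norms of $U[t]-U_1[t]$ on $r\geq3$, uniformly for $t<T$. There, the components of $U_1[t]-U_T[t]$ are symbols of orders $-1$ and $-3$. So the part of $U[t]-U_T[t]$ that is smoothly localized to $r\geq3$ is bounded in $\dot H^s\times\dot H^{s-1}$ for $s>\frac d2$. Decompose the rest smoothly into a piece on $r\lesssim T-t$ and dyadic pieces. By \eqref{Eq:Decay2},
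\[
\norm{U[t]-U_T[t]}_{\dot H^s\times\dot H^{s-1}}\lesssim1+\sum_{T-t\leq\rho\leq8}\rho^{\omega+\frac d2-s}.
\]
After multiplication by $(T-t)^{s-d/2}$, the right side tends to zero. This is \eqref{Eq:Sob}.
\end{proof}

\section{The basin of attraction}\label{Sec:Basin}

\noindent Let $U$ be as in Theorem \ref{Thm:Basin}. We translate time so that $T$ becomes $0$, and put
\[
w:=u-u_0,\qquad\mathfrak s(t):=\sup_{r\leq|t|}|w(t,r)| .
\]

\begin{proposition}\label{Prop:Slab}
For every $M>0$ there are $\eta>0$ and $K\geq6$ with the following property. Suppose that $\limsup_{t\to0^-}\mathfrak s(t)<M$, and that there are arbitrarily small $\rho>0$ for which $\mathfrak s\leq\eta$ on $[-K\rho,-\rho]$. Then \eqref{Eq:Conv} holds.
\end{proposition}

\begin{proof}
We take $\eta$ smaller than the constant value of $u_0$ on the cone $r=-t$. Then $u$ does not tend to zero at the vertex, so it does not extend smoothly there.

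Fix $t_0<0$ such that $\mathfrak s\leq M$ on $[2t_0,0)$, and apply Lemma \ref{Lem:Holder} on $\mc T(2t_0,0)$. For $t_0\leq t<0$, regard $w(t,\cdot)$ and $F(t,\cdot):=F_0(w)(t,\cdot)$ as functions of $\log r$ on the half-line $r\leq|t|$. Their $C^{m-1/8}$-norms are at most $C_M$. Let $\rho<|t_0|/K$ be as in the hypothesis. By interpolation, the $C^\sigma$-norm of $F(t,\cdot)$ is at most $C_M\eta^\theta$ for $t\in[-K\rho,-\rho]$, where $\theta=\theta(d)>0$.

The solution is smooth for $t_0\leq t\leq-\rho$. So there is $\vartheta>0$, depending on $u$ and $\rho$, such that for these times the same bounds hold on $r\leq|t|+\vartheta$, with doubled constants. Extend $F(t,\cdot)$ from this half-line by Seeley's operator \cite{See64} in the variable $\log r$. This operator is linear, is bounded on all H\"older spaces, and enlarges the support by at most one unit. Call the result $\tilde F$, and set $\tilde F:=0$ for $t\notin[t_0,-\rho]$. Then
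\[
\norm{\tilde F}\lesssim_M1,\qquad\norm{\one_{t\geq-K\rho}\tilde F}\lesssim_M\eta^\theta .
\]

Let $h_0$ be the smooth free wave with $h_0[t_0]=w[t_0]$, and put $h:=h_0+\mc E\tilde F$. This is a smooth free wave. By Duhamel's formula and finite speed of propagation,
\[
h[-\rho]=w[-\rho]\quad\text{for }r<\rho+\vartheta .
\]
The wave $h_0$ does not depend on $\rho$, and it is $O(r)$ near the vertex. By Proposition \ref{Prop:G}, and its part ii) for the times $t<-K\rho$,
\[
|h|\leq C_u\,\rho+C_M\big(\eta^\theta+K^{-1/2}\big)\quad\text{for }|t+\rho|+r\leq2\rho .
\]
Choose $\eta$ and $K$ in terms of $M$, and then $\rho$, so that the right side is at most the constant $\eps_0$ of Theorem \ref{Thm:Main} for $\delta=1$.

After rescaling, that theorem applies to the data $u_0[-\rho]+h[-\rho]$ at time $-\rho$. It yields a smooth solution $\tilde u$ that blows up at some time $T'$ in the sense of \eqref{Eq:Conv}. We have $u=\tilde u$ where $-\rho\leq t<\min\{0,T'\}$ and $t+r<\vartheta$. The case $T'<0$ is excluded because $u$ is smooth for $t<0$. The case $T'>0$ is excluded because $u$ is singular at the vertex. Hence $T'=0$, and $u$ inherits \eqref{Eq:Conv} from $\tilde u$.
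\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Basin}]
Statement a) implies the other three, by \eqref{Eq:Conv} with $j=1$.

For the converse, let $A:=\partial_rw(\cdot,0)$, so that $\mathfrak d(\rho)=\rho^{-1}\int_{-\rho}^0|t'A(t')|\,dt'$. If $r<|t|$ and $t'=t+ry$ with $|y|\leq1$, then $\kappa(y)\lesssim1-|y|\leq|t'|/|t|$. Lemma \ref{Lem:Comparison} therefore gives
\[
|w(t,r)|\leq\int_{t-r}^{t+r}\kappa\Big(\frac{t'-t}r\Big)|A(t')|\,dt'\lesssim\frac1{|t|}\int_{2t}^0|t'A(t')|\,dt'
\]
for all $t<0$ close to zero. That is,
\begin{equation}\label{Eq:sd}
\mathfrak s(t)\lesssim\mathfrak d(2|t|).
\end{equation}
So for small $\eps_2$, each of b) and c) implies the hypotheses of Proposition \ref{Prop:Slab} with $M=1$.

Finally, assume d). By \eqref{Eq:sd}, the first hypothesis holds for some $M$. Let $\eta,K$ be the corresponding constants, and choose $\rho_j\to0$ with $\mathfrak d(2K\rho_j)\to0$. For $\rho_j\leq|t|\leq K\rho_j$ we have $\mathfrak d(2|t|)\leq K\mathfrak d(2K\rho_j)$. By \eqref{Eq:sd}, the second hypothesis holds as well, and a) follows.
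\end{proof}

\end{document}
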